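# THE EXACT THRESHOLD FOR REENTRANCE FROM THE PARAMAGNETIC GROUND STATE OF THE BEG MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the Blume–Emery–Griffiths model, without approximation and in every dimension $\nu\ge2$, in the region where its ground state is paramagnetic. Let $\xi\ge0$ be the ratio of the biquadratic to the bilinear coupling. We prove that ferromagnetic order appears on heating somewhere in this region if and only if $\xi>3$. For $0\le\xi\le3$ all Gibbs states are symmetric under spin reversal at every temperature, and for $0\le\xi\le1$ the Gibbs state is unique. In particular, the Blume–Capel model has a unique Gibbs state at all temperatures when $D\ge zJ/2$. The proof compares the model with a massive integer-valued Gaussian field, and yields a temperature-independent bound on the susceptibility. For $\xi>3$ we establish the Para-Ferro-Para sequence and bound the width of the window in which it occurs.

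Keywords: spin-1 model, reentrance, correlation inequalities, discrete Gaussian field.

## 1. Introduction

The Blume–Emery–Griffiths (BEG) model [1] is a spin-1 lattice model with bilinear coupling $J$, biquadratic coupling $G=\xi J$ and crystal field $D=zJd$, where $z$ is the coordination number. For $\xi\geq-1$ and $d>d_0=(1+\xi)/2$, all spins vanish in the ground state. The model may nevertheless order at an intermediate temperature.

This reentrance has been examined by mean field theory [2], in the pair approximation [3] and on the Bethe lattice [4]. Buzano and Pelizzola [3] found it for sufficiently negative $\xi$ and for $\xi>3$, and not for $0<\xi<3$. Their conclusions rest on a numerical analysis of the approximate free energy.

Rigorous results on actual lattices cover less. Transitions have been excluded at all temperatures in parts of the region $d>d_0$, by Dobrushin's criterion [5] and by cluster expansion [6]. Lima [7] treated the sector $\xi\le-1$, $d\ge0$ on the square and honeycomb lattices. The closest work is Ref. 8, which extends the low temperature analysis of Bricmont and Slawny [9] to the whole line $d=d_0$ on $\mathbb Z^\nu$. There Lima proves that, below a temperature depending on $\xi$, the Gibbs state is unique for $-1<\xi<3$ and ferromagnetic states exist for $\xi>3$. Reentrance, however, concerns intermediate temperatures. To our knowledge it had not been excluded near $d_0$ for $\nu\ge3$, even in the Blume–Capel case $\xi=0$.

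In this paper we exclude ferromagnetic order for all $0\le\xi\le3$, all $d>d_0$, all temperatures and all dimensions. For $\xi<3$ the line $d=d_0$ is included. We also show that reentrance occurs for every $\xi>3$, so that the threshold $\xi=3$ of Ref. 3 is exact.

The main observation is that the BEG bond weight is a mixture of Gaussian weights precisely when $0\le\xi\le3$. Given the mixing variables, the model is an integer-valued Gaussian field confined to $\{-1,0,1\}$. Removing the confinement increases correlations, and the unconfined field cannot order. The tools are known: the duplicate variables of Ginibre [10] in the form due to Wells [11], the Gaussian bound for integer-valued fields [12,13], and Gaussian mixtures, which are familiar for height functions [14,15]. Monotonicity in the absolute value of a height function is studied in Ref. 16.

Sec. 2 sets up the bond weights and the correlation inequalities. Sec. 3 proves the stability of the paramagnetic phase. Sec. 4 states and proves the results on reentrance, and Sec. 5 summarizes what is settled and what is not.

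## 2. Bond weights and correlation inequalities for the BEG model

The lattice is an infinite connected vertex-transitive graph of degree $z$, with bond percolation threshold $p_c<1$. We assume that it is amenable: there are finite sets $\Lambda$ with $|\partial\Lambda|/|\Lambda|$ arbitrarily small, where $\partial\Lambda$ is the set of bonds leaving $\Lambda$. Examples are $\mathbb Z^\nu$ with $\nu\ge2$ and the honeycomb, triangular, bcc and fcc lattices. The hamiltonian is

$$H=-J\sum_{\langle i,j\rangle}S_iS_j-G\sum_{\langle i,j\rangle}S_i^2S_j^2+D\sum_iS_i^2,\qquad S_i\in\{0,\pm1\},\tag{1}$$

with $J>0$ and $\xi\ge-1$. We put $\beta=1/T$ and $D_0=z(J+G)/2=zJd_0$.

Sharing the term $D_0S_i^2$ among the $z$ bonds at $i$ turns the Boltzmann weight into

$$\prod_i\lambda^{S_i^2}\prod_{\langle i,j\rangle}W(S_i,S_j),\qquad\lambda=e^{-\beta(D-D_0)},\tag{2}$$

where $W$ is symmetric and

$$W(s,s)=1,\qquad W(0,\pm1)=a=e^{-\beta(J+G)/2},\qquad W(1,-1)=b=e^{-2\beta J}.$$

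Thus $d>d_0$ means $\lambda<1$, and

$$0\le\xi\le3\quad\Longleftrightarrow\quad a^4\le b\le a.\tag{3}$$

For finite $\Lambda$, let $\langle\ \rangle^\eta_\Lambda$ be the thermal average with boundary condition $\eta$, and $\langle\ \rangle_\Lambda^+$ the one with $\eta\equiv1$. Let $\langle\ \rangle^f_\Lambda$ be the average obtained by keeping in (2) only the sites and bonds inside $\Lambda$. We fix a site $o$ and write

$$M=\sum_{i\in\Lambda}S_i,\qquad m=\inf_{\Lambda\ni o}\langle S_o\rangle_\Lambda^+.$$

We call the model *paramagnetic* at a given temperature if every infinite volume Gibbs state is invariant under $S\to-S$, and *ferromagnetic* otherwise.

The first lemma is the Ginibre–Wells inequality [10,11]. We write $s^\alpha=\prod_is_i^{\alpha_i}$ for a monomial.

**Lemma 1.** *For $i\in\Lambda$ let $\rho_i,\rho_i'$ be even, finitely supported measures on $\mathbb R$ such that*

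$$I_i(k,l)=\iint(s+t)^k(s-t)^l\,d\rho_i(s)\,d\rho_i'(t)\ge0\qquad(k,l=0,1,\dots).\tag{4}$$

*Let $\langle\ \rangle$ and $\langle\ \rangle'$ be the averages with weights $\exp(\sum_\gamma K_\gamma s^\gamma)\prod d\rho_i$ and $\exp(\sum_\gamma K'_\gamma t^\gamma)\prod d\rho_i'$. The sums are finite and $K_\gamma\ge|K'_\gamma|$. Then $|\langle t^\alpha\rangle'|\le\langle s^\alpha\rangle$ for all $\alpha$. Condition (4) holds when $\rho_i=\rho_i'$.*

*Proof.* Put $u_i=s_i+t_i$ and $v_i=s_i-t_i$. Both $s^\alpha+t^\alpha$ and $s^\alpha-t^\alpha$ are polynomials in the $u_i,v_i$ with non-negative coefficients. Hence so is

$$K_\gamma s^\gamma+K_\gamma't^\gamma=\tfrac12(K_\gamma+K'_\gamma)(s^\gamma+t^\gamma)+\tfrac12(K_\gamma-K'_\gamma)(s^\gamma-t^\gamma).$$

Up to a positive factor, $\langle s^\alpha\rangle\pm\langle t^\alpha\rangle'$ is the integral of $(s^\alpha\pm t^\alpha)\exp\sum_\gamma(K_\gamma s^\gamma+K_\gamma't^\gamma)$. Expanding the exponential gives a non-negative combination of products of the integrals (4).

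The substitution $t\to-t$ shows that $I_i(k,l)=I_i(l,k)$. If $\rho_i=\rho_i'$, exchanging $s$ and $t$ shows that $I_i(k,l)=0$ for odd $l$. Only even $k$ and $l$ remain, and for these the integrand is non-negative. ∎

Let $G\ge0$, and absorb the crystal field into the single-site measure. A boundary condition adds terms in $S_i$ and $S_i^2$, whose coefficients are largest in modulus for $\eta\equiv1$. Therefore

$$|\langle S^\alpha\rangle^\eta_\Lambda|\le\langle S^\alpha\rangle_\Lambda^+.\tag{5}$$

By conditioning, $\langle S^\alpha\rangle^+_\Lambda$ decreases as $\Lambda$ grows. By Lemma 1 it also increases as $D$ decreases, and the limit $D\to-\infty$ is the Ising model. Fisher's bound for that model [17] then gives

$$m=0\quad\text{if}\quad(z-1)\tanh\beta J<1.\tag{6}$$

**Lemma 2.**

*(i) If $G\ge0$, the model is paramagnetic if and only if $m=0$.*

*(ii) If $|G|\le J$ and $m=0$, the Gibbs state is unique.*

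*(iii) Let $G\ge0$. Suppose that there are $K,h_0>0$ such that $\langle e^{hM}\rangle^f_\Lambda\le e^{Kh^2|\Lambda|}$ for all finite $\Lambda$ and all $0<h\le h_0$. Then $m=0$.*

*Proof.* (i) If $m>0$, a limit of the $+$ measures is not symmetric. Suppose $m=0$. Let $S^\alpha$ have odd degree, so that $A=\{i:\alpha_i\text{ odd}\}$ has odd cardinality.

Given all the $S_i^2$, the signs form an Ising ferromagnet on the occupied sites. In its random-cluster representation [18], the product of the signs over $A$ averages to zero unless some site of $A$ is connected to the boundary. Hence

$$\langle S^\alpha\rangle_\Lambda^+\le\sum_{i\in A}\langle S_i\rangle_\Lambda^+,$$

which tends to $0$ as $\Lambda$ exhausts the lattice. By (5), all odd moments vanish in every Gibbs state.

(ii) For $|G|\le J$ the FKG condition holds in the order $-1<0<1$ [19]. There are then a maximal and a minimal Gibbs state, with magnetizations $\pm m$. They are stochastically ordered, so they coincide when $m=0$.

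(iii) The weights defining $\langle\ \rangle^+_\Lambda$ and $\langle\ \rangle^f_\Lambda$ differ by a factor between $c^{|\partial\Lambda|}$ and $1$, where $c=\min(a,b)$. Moreover $\langle S_i\rangle_\Lambda^+\ge m$ for all $i\in\Lambda$. Jensen's inequality gives

$$e^{hm|\Lambda|}\le\langle e^{hM}\rangle^+_\Lambda\le c^{-|\partial\Lambda|}e^{Kh^2|\Lambda|}.$$

Amenability yields $m\le Kh$, and we let $h\to0$. ∎

## 3. Stability of the paramagnetic phase

Let $0\le\xi<3$, so that $a^4\le b<a$. The ratio $(1-b)/(1-a)$ lies in the interval $(1,\,1+a+a^2+a^3]$. Hence there is a unique $x\in(0,a]$ with

$$1+x+x^2+x^3=\frac{1-b}{1-a}.$$

Put $p=(1-a)/(1-x)\in(0,1]$. Checking the cases $|s-t|=0,1,2$ gives the identity

$$W(s,t)=1-p+p\,x^{(s-t)^2}.\tag{7}$$

Conversely, any mixture of weights $X^{(s-t)^2}$ with $0\le X\le1$ obeys (3), by Jensen's inequality and $X^4\le X$.

**Proposition 3.** *Let $0\le\xi<3$, and let $r\in(0,1)$ satisfy*

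$$\lambda\le r+4r^4x^{3z}.\tag{8}$$

*Then, for all finite $\Lambda$ and all real $h_i$,*

$$\Big\langle\exp\sum_ih_iS_i\Big\rangle^f_\Lambda\le\exp\frac{\sum_ih_i^2}{4\ln(1/r)}.\tag{9}$$

*The bound also holds for $\xi=3$ with $r=\lambda<1$.*

*Proof.* Insert (7) in (2) and expand the product over bonds. This writes $\langle\ \rangle_\Lambda^f$ as a convex combination of averages $\langle\ \rangle_\omega$, indexed by sets $\omega$ of bonds in $\Lambda$. Their weights are

$$\prod_i\lambda^{S_i^2}\prod_{ij\in\omega}x^{(S_i-S_j)^2}=\prod_i(\lambda w_i)^{S_i^2}\,\exp\Big(\kappa\sum_{ij\in\omega}S_iS_j\Big).\tag{10}$$

Here $\kappa=2\ln(1/x)>0$ and $w_i=x^{\deg_\omega(i)}\ge x^z$. It suffices to prove (9) for each $\omega$.

*Removing the confinement.* Consider the field $n\in\mathbb Z^\Lambda$ with weight

$$\prod_i(rw_i)^{n_i^2}\,\exp\Big(\kappa\sum_{ij\in\omega}n_in_j\Big)=e^{-n\cdot Qn/2},\qquad Q=2\ln(1/r)\,\mathbb 1+\kappa L_\omega,\tag{11}$$

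where $L_\omega\ge0$ is the graph Laplacian of $\omega$. Restrict it for the moment to $|n_i|\le N$, with $N\ge2$. We apply Lemma 1 with

$$\rho_i(s)=(rw_i)^{s^2}\quad(|s|\le N),\qquad\rho_i'(t)=(\lambda w_i)^{t^2}\quad(|t|\le1).$$

Let us verify (4). The integral vanishes for odd $k+l$, and is non-negative when $k$ and $l$ are even. Since $I_i(k,l)=I_i(l,k)$, we are left with odd $k\ge l$.

The integrand is then $(s^2-t^2)^l(s+t)^{k-l}$, which can be negative only if $|s|<|t|$. This happens only for $s=0$, $t=\pm1$, and these terms contribute $-2\lambda w_i$. Of the other terms we keep those with $t=0$ and $s=\pm1,\pm2$. By (8),

$$I_i(k,l)\ge-2\lambda w_i+2rw_i+2\cdot2^{k+l}(rw_i)^4\ge2w_i\,(r+4r^4w_i^3-\lambda)\ge0.$$

Thus each moment of (10) is bounded in modulus by the corresponding moment of the truncated field (11). Expanding the exponential and then letting $N\to\infty$, we obtain

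$$\langle e^{h\cdot S}\rangle_\omega\le\frac{\sum_ne^{-n\cdot Qn/2+g\cdot n}}{\sum_ne^{-n\cdot Qn/2}},\qquad g_i=|h_i|.\tag{12}$$

*The unconfined field.* By Poisson summation,

$$\Theta(y)=\sum_{n\in\mathbb Z^\Lambda}e^{-(n-y)\cdot Q(n-y)/2}=\frac{(2\pi)^{|\Lambda|/2}}{\sqrt{\det Q}}\sum_{k\in\mathbb Z^\Lambda}e^{-2\pi^2k\cdot Q^{-1}k}\cos(2\pi k\cdot y).$$

Hence $\Theta(y)\le\Theta(0)$. Completing the square, the right side of (12) equals

$$e^{g\cdot Q^{-1}g/2}\,\frac{\Theta(Q^{-1}g)}{\Theta(0)}\le e^{g\cdot Q^{-1}g/2}.$$

Since $Q\ge2\ln(1/r)\,\mathbb 1$ for every $\omega$, this proves (9).

For $\xi=3$, take $r=\lambda$ and let $\xi\uparrow3$ at fixed $\lambda$ and $\Lambda$. ∎

A number $r<1$ satisfying (8) exists whenever $\lambda<1+4x^{3z}$. Lemma 2 then shows that

$$m=0\quad\text{if}\quad\begin{cases}\lambda<1+4x^{3z},&0\le\xi<3,\\ \lambda<1,&\xi=3.\end{cases}\tag{13}$$

In the Blume–Capel case $x=e^{-\beta J/2}$, and the condition reads

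$$D>\frac{zJ}2-T\ln\big(1+4e^{-3zJ/2T}\big).$$

For $0\le\xi\le3$ and $D>D_0$ we may take $r=\lambda$ and $h_i=\beta B$, where $B$ is a magnetic field. Then (9) and its second order term in $B$ give

$$\frac T{|\Lambda|}\ln\langle e^{\beta BM}\rangle_\Lambda^f\le\frac{B^2}{4(D-D_0)},\qquad\frac\beta{|\Lambda|}\langle M^2\rangle_\Lambda^f\le\frac1{2(D-D_0)}.\tag{14}$$

Both bounds are independent of the temperature and of the volume. The constant in the first one is optimal: for $B=2(D-D_0)$ and $T\to0$, the configuration $S\equiv1$ makes its left side tend to $D-D_0$.

## 4. Reentrant phenomenon

We can now state the main result.

**Theorem 4.**

*(a) If $-1\le\xi<0$ and $d\ge1/2$, the Gibbs state is unique at every temperature.*

*(b) Let $0\le\xi<3$ and $d\ge d_0$, or $\xi=3$ and $d>d_0$. Then the model is paramagnetic at every temperature. If moreover $\xi\le1$, the Gibbs state is unique.*

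*(c) Let $\xi>3$. There is $d_1>d_0$ such that, for $d_0<d\le d_1$, the model is paramagnetic at low and at high temperature and ferromagnetic at some temperature in between. It is paramagnetic at every temperature if*

$$d-d_0>\min\Big\{\frac{(z-2)(\xi-3)}{4z},\ \ln2\Big\}.\tag{15}$$

The point $\xi=3$, $d=d_0$ has to be left out of (b). It is the three-state Potts model, which orders at low temperature.

**The case $-1\le\xi<0$.** We compare with $G=0$, at the same $J$, $D$ and $T$ and with $+$ boundary condition. At $G=0$ the occupied set $U=\{i\in\Lambda:S_i\ne0\}$ is positively associated, a fact known from Ref. 20.

Indeed, adding a site $i$ to $U$ multiplies the weight of $U$ by

$$2e^{-\beta D}\Big\langle\cosh\Big(\beta J\sum_{j\sim i}S_j\Big)\Big\rangle_U,$$

where the average is in the Ising model on $U$ with $+$ boundary. By Griffiths' inequalities this factor increases with $U$, which is the FKG lattice condition.

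The conditional mean of $S_o$ given $U$ also increases with $U$, and it does not depend on $G$. A negative $G$ multiplies the weight of $U$ by a decreasing function. The FKG inequality therefore gives $0\le m(G)\le m(0)$.

For $d\ge1/2$ we have $m(0)=0$ by (13), and Lemma 2(ii) proves (a).

**The case $0\le\xi\le3$.** The hypotheses of (b) imply the condition in (13). Parts (i) and (ii) of Lemma 2 prove (b).

**The case $\xi>3$.** Now $a<b$. Put $\theta=(b-a)/(1-a)$, so that $0<\theta\le b$, and write

$$W=a+(1-a)V,\qquad V(s,s)=1,\quad V(1,-1)=\theta,\quad V(0,\pm1)=0.$$

This is the decomposition of Ref. 8, Proposition 4.1, with two of its terms merged.

Expand the product over bonds, and let $\omega$ be the set of bonds carrying $V$. Given $\omega$, its clusters are independent, and each is either entirely empty or entirely occupied. An empty cluster has weight $1$. An occupied cluster $C$ has weight

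$$X(C)=\lambda^{|C|}\sum_{\sigma\in\{\pm1\}^C}\theta^{N(\sigma)},$$

where $N(\sigma)$ counts the bonds of $\omega$ in $C$ joining opposite signs. We have

$$\lambda^{|C|}(1+\theta^z)^{|C|/(z+1)}\le X(C)\le2\,[\lambda(1+\theta)]^{|C|}.\tag{16}$$

For the upper bound, keep only the bonds of a spanning tree. For the lower bound, choose at least $|C|/(z+1)$ mutually non-adjacent sites of $C$, and sum only over the $\sigma$ that equal $1$ at all other sites.

*Absence of order.* Suppose that $q=\lambda(1+\theta)<1$. Given $\omega$, a cluster of $n$ sites contributes to $\langle e^{hM}\rangle^f_\Lambda$ a factor at most

$$\frac{1+X(C)\cosh hn}{1+X(C)}\le1+2q^n(\cosh hn-1)\le1+h^2n^2q^{n/2},$$

provided that $0<h\le\frac12\ln(1/q)$. There are at most $|\Lambda|$ clusters, so Lemma 2(iii) applies with $K=\sup_nn^2q^{n/2}$. Hence

$$m=0\quad\text{if}\quad\lambda(1+\theta)<1.\tag{17}$$

*Presence of order.* Suppose instead that

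$$\lambda^{z+1}(1+\theta^z)\ge1,\qquad b<(1-p_c)/10.\tag{18}$$

Impose the $+$ boundary condition, and merge all sites outside $\Lambda$ into a single vertex $*$ with spin $1$. Let $E$ be the set of bonds meeting $\Lambda$, and $C_*$ the cluster of $*$. The weight of $\omega\subset E$ is

$$a^{|E\setminus\omega|}(1-a)^{|\omega|}\,X(C_*)\prod_{C\ne C_*}\big(1+X(C)\big),$$

where $\sigma_*=1$ is held fixed in $X(C_*)$ and $*$ carries no factor $\lambda$. By (16) and (18), $X(C)\ge1$ for every $C\ne C_*$.

Adding one bond to $\omega$ multiplies this weight by $R(1-a)/a$. There are three possibilities for $R$.

1. The bond lies within a cluster. The signs at its ends agree with probability at least $1/2$, by Griffiths' first inequality. So $R\ge1/2$.
2. The bond joins $C_*$ to a cluster of weight $X$. Then $R=\dfrac{X(1+\theta)}{2(1+X)}\ge\dfrac14$.
3. The bond joins two other clusters, of weights $X$ and $X'$. Then $R=\dfrac{1+XX'(1+\theta)/2}{(1+X)(1+X')}\ge\dfrac18$.

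Given all the other bonds, each bond therefore belongs to $\omega$ with probability at least $p_1=(1-a)/(1+7a)$. Consequently $\omega$ stochastically dominates independent percolation with density $p_1$.

Given $\omega$, the spins outside $C_*$ have mean zero. Those in $C_*$ form an Ising ferromagnet, whose random-cluster representation has bond parameter $1-\theta$. That representation dominates independent percolation on $\omega$ with density $p_2=(1-\theta)/(1+\theta)$ [18].

It follows that $\langle S_o\rangle_\Lambda^+$ is at least the probability that $o$ is connected to the outside of $\Lambda$ in independent percolation with density $p_1p_2$. Since $a,\theta\le b$,

$$p_1p_2\ge\frac{(1-b)^2}{(1+7b)(1+b)}\ge1-10b>p_c.$$

Hence (18) implies $m>0$.

*The transition sequence.* Choose any $T_1$ at which the second condition in (18) holds. Let $\theta_1>0$ be the value of $\theta$ at $T_1$, and put

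$$d_1=d_0+\frac{T_1\ln(1+\theta_1^z)}{z(z+1)J}.$$

For $d_0<d\le d_1$, the model is ferromagnetic at $T_1$ by (18). It is paramagnetic for $T<(D-D_0)/\ln2$ by (17), and at high temperature by (6). This proves the first part of (c).

The two paramagnetic regimes correspond to the phases Para$_-$ and Para$_+$ of Ref. 3. At low temperature (16) gives $\langle S_i^2\rangle_\Lambda^f\le2\lambda(1+\theta)$, which tends to $0$ with $T$. As $T\to\infty$, $\langle S_i^2\rangle_\Lambda^f$ tends to $2/3$.

*The width of the window.* Suppose that the model is ferromagnetic at temperature $T$. By (6), $\tanh\beta J\ge1/(z-1)$, whence

$$T\le(z-1)J,\qquad\frac b{1-b}\le\frac{z-2}2.$$

By (17), $D-D_0\le T\ln(1+\theta)$. This gives at once $d-d_0\le\ln2$. Using $a/b=e^{-\beta(G-3J)/2}$, it also gives

$$D-D_0\le T\theta\le\frac{G-3J}2\cdot\frac b{1-b}\le\frac{(z-2)(G-3J)}4.$$

This proves (15) and completes the proof of Theorem 4. ∎

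For $z=4$ and $\xi=3.3$, the bound (15) limits the width of the window to $0.0375$. The pair approximation [3] gives a width of about $0.01$.

## 5. Conclusions

We have determined, for all $\xi\ge0$ and in every dimension $\nu\geq2$, when the BEG model can order on heating from its paramagnetic ground state. This is possible exactly when $\xi>3$, and the window of crystal fields closes at least linearly as $\xi\downarrow3$. For $0\le\xi\le3$ the susceptibility obeys the bound (14) at all temperatures. For $0\le\xi\le1$, which includes the Blume–Capel model, the Gibbs state is unique throughout $d\ge d_0$.

Three questions are not settled here.

- For $-1\le\xi<0$ we have only confined Para-Ferro-Para reentrance to $d_0<d<1/2$. The negative threshold found in Ref. 3 lies outside the range of the representation (7).
- The Ferro-Para-Ferro-Para sequence has a ferromagnetic ground state, $d<d_0$. We have neither established nor excluded it.
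- For $1<\xi\le3$ we have proved symmetry of all Gibbs states but not uniqueness. A first order transition between two paramagnetic phases remains possible there.

## References

[1] M. Blume, V.J. Emery and R.B. Griffiths, Phys. Rev. **A4** (1971) 1071.

[2] W. Hoston and A.N. Berker, Phys. Rev. Lett. **67** (1991) 1027.

[3] C. Buzano and A. Pelizzola, *Multicritical points and reentrant phenomenon in the BEG model*, arXiv:cond-mat/9209023.

[4] A.Z. Akheyan and N.S. Ananikian, arXiv:cond-mat/9509158.

[5] P.C. Lima, arXiv:2004.11484.

[6] P.C. Lima, R. Lopes de Jesus and A. Procacci, arXiv:2003.07624.

[7] P.C. Lima, arXiv:2612.15911.

[8] P.C. Lima, *Low-temperature Gibbs states on the DF line of the Blume–Emery–Griffiths model*, arXiv:2612.15924.

[9] J. Bricmont and J. Slawny, J. Stat. Phys. **54** (1989) 89.

[10] J. Ginibre, Commun. Math. Phys. **16** (1970) 310.

[11] J. Madrid, B. Simon and D.R. Wells, arXiv:2201.10128.

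[12] J. Fröhlich and Y.M. Park, Commun. Math. Phys. **59** (1978) 235.

[13] W. Banaszczyk, Math. Ann. **296** (1993) 625.

[14] M. Biskup and R. Kotecký, Probab. Theory Relat. Fields **139** (2007) 1.

[15] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.

[16] P. Lammers and S. Ott, arXiv:2101.05139.

[17] M.E. Fisher, Phys. Rev. **162** (1967) 480.

[18] G.R. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 1 and 3.

[19] J.L. Lebowitz and J.L. Monroe, Commun. Math. Phys. **28** (1972) 301.

[20] B.T. Graham and G.R. Grimmett, arXiv:math/0512523.
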